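\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}

\title{Optimal root recovery for diffusions on negatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diffusion on a graph starts at an unknown root and grows by crossing uniformly random boundary edges. From one snapshot of it, one wants a short list of vertices that misses the root with probability at most $\eps$. On regular trees the shortest such list is known to have length $\exp(\Theta(\sqrt{\log(1/\eps)}))$. We prove that the same law holds on every nonamenable Gromov hyperbolic graph of bounded degree, and on every Cayley graph of a finitely generated acylindrically hyperbolic group. These graphs may be one-ended, and those of the first kind need have no symmetry. For trees of bounded degree we obtain a dichotomy: this law holds if the tree is nonamenable, and otherwise no list of bounded length suffices. The results address the main problem left open by Khim and Loh \cite{KL}.
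\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs $G=(V,E)$ in this paper are infinite and connected, with degrees bounded by some $\Delta\ge2$. For $S\subset V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. A sequence $(D_n)_{n\ge1}$ is a \emph{diffusion on $G$ with root $o$} if $D_1=\{o\}$ and $D_{n+1}$ is obtained from $D_n$ by choosing an edge of $\partial D_n$ uniformly at random and adding its outer endpoint. This is the rumor spreading model of Shah and Zaman \cite{SZ11}, also known as the edge version of the Eden model. We write $\prob_o$ for its law.

\smallskip
Suppose that an observer who knows $G$ is shown the set $D_n$, but not the order in which its vertices arrived. A \emph{root-finding algorithm} is a map $\cA$ from finite subsets of $V$ to subsets of $V$. Its \emph{size} is $\sup_S|\cA(S)|$ and its \emph{error} is $\sup_{o,n}\prob_o(o\notin\cA(D_n))$. Let $K_G(\eps)$ be the least size of an algorithm with error at most $\eps$, or $\infty$ if no algorithm of finite size has this error. Khim and Loh \cite{KL} proved that $K_G(\eps)$ is finite on regular trees of degree at least three. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT} then showed that on these trees $\log K_G(\eps)$ has order $\sqrt{\log(1/\eps)}$. Khim and Loh identified the extension to more general trees and graphs as the main direction for further research, and showed that the standard estimators already break down when two regular trees of different degrees are joined by an edge.

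\smallskip
Our first main result shows that the law found in \cite{AFKLT} requires neither regularity nor the absence of cycles. Recall that $G$ is \emph{nonamenable} if $|\partial S|/|S|$ is bounded away from zero over finite nonempty sets $S$. It is \emph{hyperbolic} if, for some $\delta$, each side of each geodesic triangle lies within distance $\delta$ of the other two sides. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}.

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $G$ is hyperbolic and nonamenable, or
\item[(b)] $G$ is quasi-isometric to a Cayley graph of a finitely generated acylindrically hyperbolic group.
\end{enumerate}
Then there exist $c,C>0$ such that for all $\eps\in(0,1)$,
\[
c\exp\big(c\sqrt{\log(1/\eps)}\big)\le K_G(\eps)\le C\exp\big(C\sqrt{\log(1/\eps)}\big).
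\]
\end{theorem}

Case (a) includes the regular tessellations of hyperbolic space and all bounded-degree trees with minimum degree at least three. Case (b) includes non-elementary relatively hyperbolic groups, free products such as $\mathbb Z^2*\mathbb Z$, mapping class groups of closed surfaces of genus at least two, and $\mathrm{Out}(F_k)$ for $k\ge2$, each with an arbitrary finite generating set.

The proofs for regular trees use an explicit likelihood and the P\'olya urns formed by the branches at a vertex. Neither is available here. On a one-ended graph the diffusion fills a ball around the root whose radius is of order $\log n$, and there are no branches to compare. We use a different algorithm, which lets the observed set continue to grow and reads off the past from the times at which distant vertices are reached.

\smallskip
Our second main result settles the problem for all trees of bounded degree. It also shows that nonamenability cannot be dropped from case (a).

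\begin{theorem}\label{thm:trees}
Let $G$ be a tree. If $G$ is nonamenable, then $K_G(\eps)$ satisfies the bounds of Theorem~\ref{thm:main}. If $G$ is amenable, then $K_G(\eps)=\infty$ for every $\eps\in(0,1)$.
\end{theorem}

\begin{remark}
The constants in Theorem~\ref{thm:main} depend on $G$, whereas the upper bound of \cite{AFKLT} for regular trees is uniform in the degree. We do not identify a sharp constant in the exponent. Our lower bound applies to every graph (see Proposition~\ref{prop:lower}), but the upper bound does not cover Euclidean lattices or products of trees. In particular, we do not know whether $K_G(\eps)$ is finite on every nonamenable Cayley graph.
\end{remark}

The source of a diffusion was first studied by Shah and Zaman \cite{SZ11}, who analyzed the rumor centrality estimator on regular trees and proposed heuristics for general graphs. They later extended the analysis to random trees and to other spreading times \cite{SZ16}. Confidence sets of bounded size were introduced by Bubeck, Devroye and Lugosi \cite{BDL} for uniform and preferential attachment trees. Optimal algorithms and sizes for growing trees were then studied in \cite{CX,BB,CCLLR,AFKLT,ABBBL}. There are also results for growing networks with cycles \cite{BCL,BH,DLM,BS}. In those models the edges of the network are themselves produced by the random growth or by added noise, which is a different situation from a diffusion in a fixed graph. We are not aware of a published proof that $K_G(\eps)$ is finite for any one-ended graph $G$.

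\smallskip
A diffusion is the jump chain of first-passage percolation with exponential weights. The observation that first-passage geodesics cannot avoid a Morse geodesic is due to Benjamini and Tessera \cite{BT}, and first-passage percolation on hyperbolic groups was developed further by Basu and Mj \cite{BM}. Lemma~\ref{lem:voronoi} below is in the same spirit. The martingale of Section~\ref{sec:martingale} is the one used by Aldous \cite{Aldous} for a single passage time. Our algorithm outputs a neighbourhood of the oldest-looking vertices, and in this it resembles the leaf-stripping procedure of \cite{ABBBL}. The lower bound adapts a construction from \cite{BDL,AFKLT}.

\subsection{A sketch of the proof}\label{sec:sketch}

Write $d$ for the graph distance, $B(u,r)$ for the closed ball, and $B(S,r)=\bigcup_{u\in S}B(u,r)$. Note that $|B(u,r)|\le\Delta^{r+1}$. The geometry of $G$ enters only through the following property, which is a probabilistic form of the characterization of Morse geodesics in \cite{DMS}.

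\begin{definition}\label{def:rays}
We say that $G$ has \emph{branching Morse rays} if there are constants $C_0\ge1$ and $c_0\in(0,1/2)$, and for each $u\in V$ a random sequence of vertices $(x_j)_{j\ge0}$ with $x_0=u$ and $d(x_j,x_{j+1})\le C_0$, called the \emph{ray from $u$}, such that the following hold.
\begin{enumerate}
\item[(M1)] For all $j\ge0$ and $x\in V$, we have $\prob(x_j=x)\le C_0e^{-c_0j}$.
\item[(M2)] For all $\lambda\ge1$ and $\eta>0$ there is $a_0$, not depending on $u$, such that for each integer $a\ge a_0$ the following event has probability at least $1-C_0e^{-c_0a}$: every path with at most $\lambda a$ edges from $u$ to $B(x_a,c_0a)$ meets $B(x_j,\eta a)$ for some $j$ with $c_0a\le j<a$.
\end{enumerate}
\end{definition}

We check in Section~\ref{sec:geometry} that the graphs in Theorem~\ref{thm:main} have this property. The upper bound is then a consequence of the next theorem.

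\begin{theorem}\label{thm:rays}
If $G$ has branching Morse rays, then there exists $C>0$ such that $K_G(\eps)\le C\exp(C\sqrt{\log(1/\eps)})$ for all $\eps\in(0,1)$.
\end{theorem}

Give the edges independent exponential weights of mean one. Let $T(S,y)$ be the least weight of a path from $S$ to $y$, and let $h_y(S)=\E\,T(S,y)$; we omit braces around singletons. Set $S_t=\{y:T(o,y)\le t\}$. If $t_n$ is the time at which $|S_t|$ reaches $n$, then $(S_{t_n})_{n\ge1}$ is a diffusion with root $o$. Fix an integer $R\ge0$, let $\nu_w$ be the law of the point $x_R$ of the ray from $w$, and define
\begin{equation}\label{eq:theta}
\theta_t(w)=\sum_y\nu_w(y)\big(\max\{T(o,y),t\}-h_y(w)\big).
\end{equation}
This is non-decreasing in $t$. Informally, it estimates the time at which $w$ was reached. The geodesic from $o$ to a typical $y$ passes close to $w$, and the fluctuations after that point average out over $y$.

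\smallskip
Let $r$ be a large integer, and let $\sigma$ be the first time at which $S_t$ contains a vertex at distance $r$ from $o$. Thus $S_\sigma\subset B(o,r)$. The proof of Theorem~\ref{thm:rays} rests on three estimates. In each of them, the constants and the lower bound required of $r$ are independent of $o$ and $R$.
\begin{enumerate}
\item[(I)] \emph{Some vertex near the root looks old.} There is $C_1$ such that, with probability at least $1-3e^{-r^2}$, some $u\in S_\sigma$ has $\theta_\sigma(u)\le\sigma+C_1r$. (See Proposition~\ref{prop:I}.)
\end{enumerate}
The exponent $1/2$ in our theorems comes from this step. The set $S_\sigma$ contains $r$ vertices whose rays are nearly independent, and delaying all of them by a time of order $r$ has probability $e^{-cr^2}$.
\begin{enumerate}
\item[(II)] \emph{No vertex looks much older.} There is $C_2$ such that, with probability at least $1-2e^{-r^2}$, we have $\theta_t(w)\ge\sigma-C_2r$ for all $t\ge\sigma$ and $w\in S_t$.
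\item[(III)] \emph{Few vertices look old.} For each $A>0$ there is $C_3(A)$ such that, with probability at least $1-3e^{-r^2}$, there is a set $Z$ with $|Z|\le e^{C_3(A)r}$ for which $\theta_t(w)>\sigma+Ar$ for all $t\ge\sigma$ and $w\in S_t\setminus Z$. (See Proposition~\ref{prop:II} for both statements.)
\end{enumerate}
These two steps require a union bound over all vertices of $G$. It succeeds because a vertex can only look much too old if a large part of the growth beyond it is too fast, an event whose probability is doubly exponentially small.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Let $A=C_1+C_2+1$ and $K=\Delta^{r+1}\max\{e^{C_3(2A)r},\Delta^{r+1}\}$. We first describe a randomized algorithm $\hat\cA$. On an input $D$ with $|D|=n$, let $R$ be the least integer such that
\begin{equation}\label{eq:R}
2C_0\,n(n+r^2)e^{-c_0R}\le1.
\end{equation}
Draw fresh edge weights, with passage times $T'$, and set
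\[
\psi(w)=\sum_y\nu_w(y)\big(T'(D,y)-h_y(w)\big),\qquad
W=\Big\{w\in D:\psi(w)\le\min_D\psi+Ar\Big\}.
\]
The output is $B(W,r)$ if this set has at most $K$ elements, and is empty otherwise.

By the strong Markov property (see \eqref{eq:markov} below), we may couple the input $D_n$ and the fresh weights with $(S_t)$ so that $D_n=S_{t_n}$ and $\psi(w)=\theta_{t_n}(w)-t_n$. If $t_n<\sigma$, then $W$ is a nonempty subset of $B(o,r)$. In this case $o\in B(W,r)$ and $|B(W,r)|\le K$, so the algorithm succeeds.

Suppose that $t_n\ge\sigma$. The time $t_n$ is dominated by a sum of $n$ independent exponential variables of mean one, so $\prob(t_n>2(n+r^2))\le2^ne^{-n-r^2}\le e^{-r^2}$. Assume that $t_n\le2(n+r^2)$ and that the events in (I), (II) and (III) occur, the last with $2A$ in place of $A$. For the vertex $u$ given by (I), property (M1) and \eqref{eq:R} yield
\[
\theta_{t_n}(u)\le\theta_\sigma(u)+t_n\,\nu_u(D_n)\le\sigma+C_1r+1 .
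\]
Together with (II), this shows that $u\in W$, and hence that $o\in B(W,r)$. Moreover, every $w\in W$ has $\theta_{t_n}(w)\le\theta_{t_n}(u)+Ar\le\sigma+2Ar$. Thus $W\subset Z$ by (III), and $|B(W,r)|\le K$. We conclude that $\prob_o(o\notin\hat\cA(D_n))\le9e^{-r^2}$ for all $o$ and $n$.

To remove the randomness, let $\cA(D)=\{v:\prob(v\in\hat\cA(D))\ge1/2\}$. This algorithm has size at most $2K$ and error at most $18e^{-r^2}$. It remains to take the least admissible $r$ with $18e^{-r^2}\le\eps$.
\end{proof}

\subsection{Overview of the paper}
Section~\ref{sec:setup} collects facts about first-passage percolation that hold on every graph. Section~\ref{sec:rays} proves (I)--(III). Section~\ref{sec:geometry} constructs branching Morse rays and completes the proof of Theorem~\ref{thm:main}, using the lower bound from Appendix~\ref{app:lower}. Appendix~\ref{app:trees} treats amenable trees. Throughout, $c$ and $C$ denote positive constants that may change from line to line and that depend only on $G$ and the choice of rays.

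\section{Setup and general results}\label{sec:setup}

\subsection{The first-passage formalism}
For a finite nonempty set $S$, the process \emph{started from $S$} is $S_t=\{y:T(S,y)\le t\}$. Write $(\cF_t)$ for its filtration, and $e^+$ for the outer endpoint of a boundary edge $e$. Since exponential variables are memoryless, $(S_t)$ is a Markov process in which each $e\in\partial S_t$ adds $e^+$ at rate one. Its jump rate is at most $\Delta|S_t|$, so it does not explode. Consequently the sets $S_t$ are finite, and paths of least weight, which we call \emph{geodesics}, exist. The strong Markov property states that for a finite stopping time $\tau$, conditionally on $\cF_\tau$,
\begin{equation}\label{eq:markov}
\big(\max\{T(S,y),\tau\}-\tau\big)_{y\in V}\ \text{ is distributed as }\ \big(T'(S_\tau,y)\big)_{y\in V},
\end{equation}
where $T'$ is built from fresh weights. We will also use that $T(S\cup S',y)=\min\{T(S,y),T(S',y)\}$, so that $h_y(S)$ is non-increasing in $S$. Paths with the least number of edges are called \emph{shortest paths}.

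\subsection{Bounds on the speed of growth}
For $u\in V$ and an integer $k\ge1$, fix a shortest path from $u$ to each vertex of $B(u,k)$, and let $Y(u,k)$ be the largest of their weights. This variable depends only on edges inside $B(u,k)$, and $T(u,z)\le Y(u,k)$ for all $z\in B(u,k)$. Set $b=4\log(2\Delta^2)$ and $\kappa=e^{-2}/\Delta$.

\begin{lemma}\label{lem:growth}
The following hold for all $u\in V$, all integers $k\ge1$, all $s,t>0$, and the process started from any finite set $S$.
\begin{enumerate}
\item[(a)] $\E\, e^{Y(u,k)/2}\le e^{bk/4}$. In particular, $\E\,Y(u,k)\le bk$ and $\prob(Y(u,k)>bk)\le e^{-k}$.
\item[(b)] With probability at least $1-e^{-k}$, every self-avoiding path from $u$ with $k$ edges has weight greater than $\kappa k$. In particular, $\prob(S_{\kappa k}\not\subset B(S,k))\le|S|e^{-k}$.
\item[(c)] $\prob(|S_t|>s|S|e^{\Delta t})\le|S|e^{1-s}$.
\end{enumerate}
\end{lemma}

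\begin{proof}
The weight $X$ of a path with at most $k$ edges satisfies $\E\, e^{X/2}\le2^k$, and $|B(u,k)|\le\Delta^{2k}$. This gives the first bound in (a), and the other two follow from the inequalities of Jensen and Markov. In (b), the expected number of offending paths is at most $\Delta^k(\kappa k)^k/k!\le(e\Delta\kappa)^k=e^{-k}$. For (c), the size of the process started from one vertex is dominated by a Yule process of rate $\Delta$, which at time $t$ is geometric with mean $e^{\Delta t}$. It therefore exceeds $se^{\Delta t}$ with probability at most $e^{1-s}$. Now sum over the vertices of $S$.
\end{proof}

\subsection{A martingale for averaged passage times}\label{sec:martingale}
Let $\nu$ be a finitely supported probability measure on $V$. The \emph{influence} of a vertex $z$ on a set $S$ is
\[
I_\nu(S,z)=\sum_y\nu(y)\big(h_y(S)-h_y(S\cup\{z\})\big)\ge0 .
\]
For $y\notin S$, conditioning on the first jump gives $\sum_{e\in\partial S}(h_y(S)-h_y(S\cup\{e^+\}))=1$. For $y\in S$ this sum is zero. Hence
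\begin{equation}\label{eq:total}
\sum_{e\in\partial S}I_\nu(S,e^+)\le1 .
\end{equation}

\begin{lemma}\label{lem:martingale}
For the process started from $S$, let
\[
F=\sum_y\nu(y)T(S,y)\quad\text{and}\quad Q=\int_0^\infty\sum_{e\in\partial S_t}I_\nu(S_t,e^+)^2\,\dd t .
\]
Suppose that $I_\nu(S',z)\le\beta$ for all finite $S'\supset S$ and all $z\notin S'$. Then for all $q,s>0$,
\[
\prob\big(|F-\E F|\ge2\sqrt{qs}+4\beta s,\ Q\le q\big)\le2e^{-s}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the square-integrable martingale $M_t=\E[F\mid\cF_t]-\E F$ is given by
\[
M_t=\sum_y\nu(y)\big(\min\{t,T(S,y)\}+h_y(S_t)-h_y(S)\big).
\]
It equals $F-\E F$ for all large $t$. It is continuous between the jumps of $(S_t)$, and it jumps by $-I_\nu(S_t,e^+)$ at rate one for each $e\in\partial S_t$. So its jumps are bounded by $\beta$, and its total predictable quadratic variation is $Q$. The Bernstein--Freedman inequality for such martingales \cite[Lemma 2.1]{vdG} states that
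\[
\prob\big(M_t\ge a\text{ and }\langle M\rangle_t\le q\text{ for some }t\big)\le\exp\Big(-\frac{a^2}{2(q+\beta a)}\Big).
\]
Apply it to $M$ and $-M$ with $a=2\sqrt{qs}+4\beta s$, for which $a^2\ge2s(q+\beta a)$.
\end{proof}

\section{Graphs with branching Morse rays}\label{sec:rays}

In this section $G$ has branching Morse rays, and the rays are independent of the weights. All estimates are uniform in the parameter $R$ that defines the measures $\nu_u$.

\subsection{The influence of a distant vertex}
We first show that a vertex far from $u$ is unlikely to beat $u$ in a race to the end of the ray from $u$. This is the only place where (M2) is used.

\begin{lemma}\label{lem:voronoi}
There exist $c,C>0$ such that for all $u,z\in V$, if $(x_j)$ is the ray from $u$, then
\[
\prob\big(T(z,x_R)\le T(u,x_R)\big)\le Ce^{-c\,d(u,z)} .
\]
\end{lemma}

\begin{proof}
Write $\ell=d(u,z)$, which we may assume to be large. Let $\zeta=\kappa/(8b)$ and $\eta_0=\min\{c_0,c_0/(2\log\Delta)\}$, and let $\cG$ be the event that for all integers $k\ge\zeta\ell$,
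\begin{itemize}
\item $Y(u,k)\le bk$, and
\item every self-avoiding path from $z$ with $k$ edges has weight greater than $\kappa k$.
\end{itemize}
By Lemma~\ref{lem:growth}, $\prob(\cG^c)\le Ce^{-\zeta\ell}$.

Suppose that $\cG$ occurs and that $T(z,x_R)\le T(u,x_R)$. Let $P$ be a geodesic from $z$ to $x_R$. For every vertex $p$ of $P$,
\[
T(z,p)=T(z,x_R)-T(p,x_R)\le T(u,x_R)-T(p,x_R)\le T(u,p).
\]
Let $a\le R$ be the least index for which $P$ meets $B(x_a,\eta_0a)$, and let $p$ be a vertex of $P$ in this ball. Set $k=d(u,p)$, so that $k\le2C_0a$. Let $k'$ be the number of edges of $P$ between $z$ and $p$, so that $k'\ge\ell-k$.

If $k<\zeta\ell$, then $k'\ge\ell/2$ and
\[
\kappa\ell/2<T(z,p)\le T(u,p)\le b\lceil\zeta\ell\rceil\le\kappa\ell/4,
\]
which is impossible. Hence $k\ge\zeta\ell$, and so $a\ge\zeta\ell/(2C_0)$. It also follows that $T(z,p)\le T(u,p)\le bk$, which on $\cG$ forces $k'\le bk/\kappa$.

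Fix in advance a shortest path $\pi$ from $u$ to $z$. Following $\pi$ and then $P$ up to $p$ gives a path from $u$ to $B(x_a,c_0a)$. Its number of edges is
\[
\ell+k'\le k/\zeta+bk/\kappa\le\lambda a,\qquad\text{where }\lambda=2C_0(1/\zeta+b/\kappa).
\]
We apply (M2) with this $\lambda$ and with $\eta=c_0\eta_0$. Outside an event of probability $Ce^{-c\ell}$, the event in (M2) occurs for all indices that are at least $\zeta\ell/(2C_0)$. Our path then meets $B(x_j,c_0\eta_0a)\subset B(x_j,\eta_0j)$ for some $j$ with $c_0a\le j<a$. By the minimality of $a$, the geodesic $P$ avoids this ball. Therefore $x_j\in B(\pi,\eta_0j)$ for some $j\ge c_0\zeta\ell/(2C_0)$. By (M1), this last event has probability at most
\[
\sum_{j\ge c_0\zeta\ell/(2C_0)}(\ell+1)\Delta^{\eta_0j+1}\,C_0e^{-c_0j}\le Ce^{-c\ell},
\]
because $\Delta^{\eta_0}\le e^{c_0/2}$.
\end{proof}

\begin{corollary}\label{cor:influence}
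There exist $\gamma,C>0$ such that $I_{\nu_u}(S,z)\le Ce^{-\gamma d(u,z)}$ for all $u,z\in V$ and all finite sets $S$ containing $u$.
\end{corollary}

\begin{proof}
Since $u\in S$, we have
\[
T(S,y)-T(S\cup\{z\},y)\le\big(T(u,y)-T(z,y)\big)_+\le T(u,z)\,\mathbf 1_{\{T(z,y)\le T(u,y)\}} .
\]
Also $\E\,T(u,z)^2\le2d(u,z)^2$. Take $y=x_R$, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:voronoi}.
\end{proof}

The constant $\gamma$ is fixed from now on.

\subsection{Concentration of averaged passage times}
The next proposition shows that the fluctuations can be reduced in two ways: by averaging over the rays from many vertices, or by starting from a large ball. We use the first for (I), and the second for (II) and (III).

\begin{proposition}\label{prop:concentration}
There exists $C>0$ such that the following holds. Let $\rho\ge0$ be an integer, let $u_1,\dots,u_m$ be vertices with $d(u_i,u_j)\ge|i-j|$ for all $i,j$, and let $S$ be a finite set containing all the balls $B(u_i,\rho)$. Set $\nu=\frac1m\sum_i\nu_{u_i}$ and $F=\sum_y\nu(y)T(S,y)$. Then for all $s>0$,
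\[
\prob\Big(|F-\E F|\ge Ce^{-\gamma\rho/8}\big(1+s/m\big)\Big)\le3e^{-s}.
\]
\end{proposition}

\begin{proof}
We bound the quantities $\beta$ and $Q$ in Lemma~\ref{lem:martingale}. Any ball of radius $k$ contains at most $2k+1$ of the $u_i$, so $\sum_ie^{-\gamma d(u_i,z)/2}\le C$ for every $z$. If $S'\supset S$ and $z\notin S'$, then $d(u_i,z)>\rho$ for all $i$. Corollary~\ref{cor:influence} therefore gives
\begin{equation}\label{eq:beta}
I_\nu(S',z)\le\frac Cm\sum_ie^{-\gamma d(u_i,z)}\le\frac Cm\,e^{-\gamma\rho/2}.
\end{equation}

Now fix $t$. Write $I_i(e)=I_{\nu_{u_i}}(S_t,e^+)$ and $\rho_i(t)=d(u_i,V\setminus S_t)$. For $e\in\partial S_t$, the larger of $d(u_i,e^+)$ and $d(u_j,e^+)$ is at least $|i-j|/2$ and at least $\rho_i(t)$. By \eqref{eq:total} and Corollary~\ref{cor:influence},
\[
\sum_{e\in\partial S_t}I_i(e)I_j(e)\le\sum_{e\in\partial S_t}\big(I_i(e)+I_j(e)\big)\min\{I_i(e),I_j(e)\}\le Ce^{-\gamma|i-j|/4-\gamma\rho_i(t)/2}.
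\]
Summing over $i$ and $j$ and integrating, we get
\[
Q\le\frac C{m^2}\sum_{i=1}^m\int_0^\infty e^{-\gamma\rho_i(t)/2}\,\dd t .
\]
We always have $\rho_i(t)>\rho$, and $\rho_i(t)=k$ is possible only when $t<Y(u_i,k)$. Hence
\begin{equation}\label{eq:Q}
Q\le\frac C{m^2}\sum_{k>\rho}e^{-\gamma k/2}\sum_{i=1}^mY(u_i,k).
\end{equation}

For fixed $k$, split the indices into their $2k+1$ residue classes modulo $2k+1$. Within a class the balls $B(u_i,k)$ are disjoint, so the variables $Y(u_i,k)$ are independent. H\"older's inequality across the classes and Lemma~\ref{lem:growth}(a) yield
\[
\E\exp\Big(\frac1{4k+2}\sum_iY(u_i,k)\Big)\le e^{bm}.
\]
Thus $\sum_iY(u_i,k)\le(4k+2)(bm+s+k)$ except with probability $e^{-s-k}$. By a union bound over $k\ge1$ and \eqref{eq:Q}, with probability at least $1-e^{-s}$ we have
\[
Q\le Ce^{-\gamma\rho/4}(m+s)/m^2 .
\]
The result follows from this bound, \eqref{eq:beta} and Lemma~\ref{lem:martingale}.
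\end{proof}

\subsection{An old-looking vertex near the root}
For the rest of the section the process is started from $o$, and $\theta_t$, $r$ and $\sigma$ are as in Section~\ref{sec:sketch}.

\begin{proposition}\label{prop:I}
Statement \textup{(I)} holds.
\end{proposition}

\begin{proof}
The set $S_\sigma$ is connected and reaches distance $r$ from $o$. We may thus choose, as functions of $S_\sigma$, vertices $u_1,\dots,u_r\in S_\sigma$ with $d(o,u_i)=i$. They satisfy $d(u_i,u_j)\ge|i-j|$. Condition on $\cF_\sigma$. Let $\nu=\frac1r\sum_i\nu_{u_i}$ and $F=\sum_y\nu(y)T'(S_\sigma,y)$, with $T'$ as in \eqref{eq:markov}. Since $h_y(u_i)\ge h_y(S_\sigma)$,
\[
\frac1r\sum_{i=1}^r\theta_\sigma(u_i)\le\sigma+F-\E[F\mid\cF_\sigma].
\]
Proposition~\ref{prop:concentration} with $\rho=0$, $m=r$ and $s=r^2$ shows that the right side is at most $\sigma+C_1r$ with probability at least $1-3e^{-r^2}$. On this event, one of the $u_i$ has the required property.
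\end{proof}

\subsection{Number of competitors}
We next show that a vertex cannot look much older than a time $\tau$, unless much of $S_\tau$ lies near it.

\begin{lemma}\label{lem:young}
There exists $C_4>0$ such that for every finite stopping time $\tau$, every $w\in V$ and every integer $\rho\ge1$,
\[
\prob\Big(\sum_{z\in S_\tau\setminus B(w,\rho)}e^{-\gamma d(w,z)}\le1\ \text{ and }\ \theta_\tau(w)<\tau-C_4\rho\Big)\le3\exp\big(-e^{\gamma\rho/8}\big).
\]
\end{lemma}

\begin{proof}
Condition on $\cF_\tau$, and suppose that the sum in the statement is at most one. Let $S=S_\tau\cup B(w,\rho)$ and $F=\sum_y\nu_w(y)T'(S,y)$. Enlarging the initial set can only decrease passage times, so by \eqref{eq:markov},
\[
\theta_\tau(w)\ge\tau+F-\sum_y\nu_w(y)h_y(w).
\]
We compare the last sum with the conditional mean of $F$ in two steps. First, $T(w,y)\le Y(w,\rho)+T(B(w,\rho),y)$, so $h_y(B(w,\rho))\ge h_y(w)-b\rho$ by Lemma~\ref{lem:growth}(a). Second, add the vertices of $S_\tau\setminus B(w,\rho)$ to $B(w,\rho)$ one at a time. By Corollary~\ref{cor:influence} and our assumption, this lowers the $\nu_w$-average of $h_y$ by at most $C$ in total. Thus
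\[
\E[F\mid\cF_\tau]\ge\sum_y\nu_w(y)h_y(w)-b\rho-C .
\]
Finally, Proposition~\ref{prop:concentration} with $m=1$ and $s=e^{\gamma\rho/8}$ gives $F\ge\E[F\mid\cF_\tau]-C$, except with conditional probability $3e^{-s}$.
\end{proof}

We first apply this to vertices that are very far from the root.

\begin{lemma}\label{lem:far}
There exists $c>0$ such that for all large $r$, with probability at least $1-e^{-r^2}$, we have $\theta_t(w)\ge\sigma+cr^3$ for all $t\ge0$ and all $w\in S_t\setminus B(o,r^3)$.
\end{lemma}

\begin{proof}
Let $\alpha=\min\{1/6,\gamma/(6\log\Delta)\}$. For each integer $\ell>r^3$ set $\tau_\ell=\sigma+\kappa\lceil\alpha\ell\rceil$. By \eqref{eq:markov} and Lemma~\ref{lem:growth}(b), except with probability $\Delta^{r+1}e^{-\alpha\ell}$ we have
\[
S_{\tau_\ell}\subset B(o,r+\lceil\alpha\ell\rceil)\subset B(o,2\alpha\ell).
\]
On this event $|S_{\tau_\ell}|\le\Delta^{3\alpha\ell}\le e^{\gamma\ell/2}$, and every $w$ with $d(o,w)=\ell$ is at distance at least $\ell/2$ from $S_{\tau_\ell}$. So the sum in Lemma~\ref{lem:young} is at most one for each such $w$. Apply that lemma with $\rho=\lceil\sqrt\ell\rceil$. Except with a further probability $3\Delta^{\ell+1}\exp(-e^{\gamma\sqrt\ell/8})$, all these vertices satisfy
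\[
\theta_{\tau_\ell}(w)\ge\tau_\ell-C_4\lceil\sqrt\ell\rceil\ge\sigma+\kappa\alpha\ell/2 .
\]
If such a vertex belongs to $S_t$, then $t>\tau_\ell$, and so $\theta_t(w)\ge\theta_{\tau_\ell}(w)$. For large $r$, the exceptional probabilities sum over $\ell>r^3$ to at most $e^{-r^2}$.
\end{proof}

\begin{proposition}\label{prop:II}
Statements \textup{(II)} and \textup{(III)} hold.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:far} proves both statements for the vertices outside $B(o,r^3)$, at a cost of $e^{-r^2}$ in probability. For the other vertices, let $\rho=\lceil2r\gamma^{-1}\log\Delta\rceil$, and choose $C_2$ so that $C_4\rho\le C_2r$ for all $r\ge1$. For large $r$,
\begin{equation}\label{eq:union}
|B(o,r^3)|\cdot3\exp\big(-e^{\gamma\rho/8}\big)\le3\Delta^{r^3+1}\exp\big(-\Delta^{r/4}\big)\le e^{-r^2}.
\end{equation}

Since $|S_\sigma|e^{-\gamma\rho}\le\Delta^{r+1-2r}\le1$, the sum in Lemma~\ref{lem:young} with $\tau=\sigma$ is at most one for every $w$. By \eqref{eq:union}, with probability at least $1-e^{-r^2}$ all $w\in B(o,r^3)$ satisfy $\theta_\sigma(w)\ge\sigma-C_2r$. As $\theta_t$ is non-decreasing in $t$, this proves (II).

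For (III), let $\tau=\sigma+(A+C_2+1)r$. We use \eqref{eq:markov} and Lemma~\ref{lem:growth}(c) with $s=2r^2$. Except with probability $\Delta^{r+1}e^{1-2r^2}\le e^{-r^2}$, we have $|S_\tau|\le e^{C'r}$ for a constant $C'$ that depends on $A$. On this event, the set $Z=B(S_\tau,C'r/\gamma)$ has at most $e^{C_3(A)r}$ elements, and the sum in Lemma~\ref{lem:young} is at most one for every $w\notin Z$. By \eqref{eq:union}, except with a further probability $e^{-r^2}$, all $w\in B(o,r^3)\setminus Z$ satisfy
\[
\theta_\tau(w)\ge\tau-C_2r>\sigma+Ar .
\]
If such a vertex belongs to $S_t$, then $t>\tau$, and so $\theta_t(w)\ge\theta_\tau(w)$. This proves (III).
\end{proof}

\section{Hyperbolic graphs and groups}\label{sec:geometry}

It remains to construct the rays. Note that (M1) and (M2) are preserved when $c_0$ is decreased or $C_0$ is increased.

\subsection{Nonamenable hyperbolic graphs}
We use two standard facts. First, if $G$ is nonamenable, then there is $\varrho<1$ such that simple random walk from any vertex satisfies $\prob(x_j=x)\le\sqrt\Delta\,\varrho^j$ for all $j$ and $x$; see \cite[Chapter 6]{LP}. Second, suppose that $G$ is $\delta$-hyperbolic and that a path with $k\ge1$ edges has the same endpoints as a shortest path $\pi$. Then every vertex of $\pi$ is within distance $\delta\log_2k+2$ of a vertex of that path; see \cite[Proposition III.H.1.6]{BrH}.

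\begin{proposition}\label{prop:hyperbolic}
Every nonamenable hyperbolic graph has branching Morse rays.
\end{proposition}

\begin{proof}
Let the ray from $u$ be simple random walk. The first fact gives (M1). It also gives, for small enough $c_1>0$,
\[
\prob\big(d(u,x_a)<c_1a\big)\le\Delta^{c_1a+1}\sqrt\Delta\,\varrho^a\le Ce^{-ca}.
\]
We take $c_0\le c_1/4$, and show that for large $a$ the event in (M2) occurs whenever $d(u,x_a)\ge c_1a$.

Consider a path with at most $\lambda a$ edges from $u$ to $B(x_a,c_0a)$, and extend it to $x_a$ by a shortest path. Let $v$ be a middle vertex of a shortest path from $u$ to $x_a$, and let $\rho=\delta\log_2((\lambda+1)a)+2$. By the second fact, $v$ is within distance $\rho$ of a vertex $p$ of the extended path, and within distance $\rho$ of $x_j$ for some $j\le a$. For large $a$ we have $\rho+1\le\min\{c_1a/8,\eta a/2\}$. Then $p$ and $x_j$ are both at distance greater than $c_1a/4$ from each of $u$ and $x_a$. It follows that $p$ lies on the original path and that $c_0a\le j<a$. Finally, $d(p,x_j)\le\eta a$.
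\end{proof}

\subsection{Acylindrically hyperbolic groups}
Call a path \emph{$\Lambda$-efficient} if the number of edges in each of its subpaths is at most $\Lambda$ times the distance between the endpoints of that subpath. Let $G$ be the Cayley graph of an acylindrically hyperbolic group with respect to a finite generating set. The group contains a hyperbolically embedded subgroup that is the direct product of a free group of rank two and a finite group \cite{Osin,DGO}. Finitely generated hyperbolically embedded subgroups are quasi-convex, in the sense that quasi-geodesics joining their points stay uniformly close to them \cite{Sisto}. We use these results in the following form.
\begin{quote}
There is a subgroup $H$, freely generated by two elements $g_1$ and $g_2$, such that for each $\Lambda\ge1$ there is $M$ for which every $\Lambda$-efficient path in $G$ with endpoints in $H$ is contained in $B(H,M)$.
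\end{quote}

\begin{proposition}\label{prop:groups}
Every such Cayley graph has branching Morse rays.
\end{proposition}

\begin{proof}
Consider a $\Lambda$-efficient path from the identity $1$ to an element $h\in H$. Replace each of its vertices by a nearest element of $H$. The ratio of two consecutive elements lies in the finite set $H\cap B(1,2M+1)$. We thus obtain a sequence from $1$ to $h$ with bounded steps in the Cayley graph of $H$, which is a tree. This has two consequences. First, the path comes within a distance $M'=M'(\Lambda)$ of every prefix of the reduced word of $h$. Second, on taking $\Lambda=1$, there is $c_1>0$ such that $d(1,h)$ is at least $c_1$ times the length of that word.

Define the ray from $u$ by $x_j=u\xi_1\cdots\xi_j$, where the $\xi_i$ are independent and uniform on $\{g_1,g_2\}$. Then $\prob(x_j=x)\le2^{-j}$, which gives (M1), and $d(x_i,x_j)\ge c_1|i-j|$. Take $c_0\le\min\{c_1/4,1/3\}$. In proving (M2) we may assume that $\eta<c_1/4$. We show that for large $a$, its event always occurs with $j=\lfloor a/2\rfloor$.

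Suppose instead that a path with at most $\lambda a$ edges goes from $u$ to $B(x_a,c_0a)$ and avoids $B=B(x_j,\eta a)$. Extend it to $x_a$ by a shortest path. Since $d(x_j,x_a)\ge c_1a/2$, the extended path still avoids $B$, and it has at most $(\lambda+1)a$ edges. Assign the cost $\Lambda=8(\lambda+1)/\eta$ to each edge with an endpoint in $B$, and the cost $1$ to all other edges. We may assume that $\Lambda\ge1$. Let $P$ be a path of least cost from $u$ to $x_a$. Its cost is at most $(\lambda+1)a$. Reaching $B(x_j,\eta a/2)$ from outside $B$ costs at least $\Lambda\eta a/4=2(\lambda+1)a$, so $P$ avoids $B(x_j,\eta a/2)$.

On the other hand, all costs lie between $1$ and $\Lambda$, so $P$ is $\Lambda$-efficient. By the first paragraph, translated by $u$, it comes within distance $M'(\Lambda)$ of $x_j$. This is a contradiction when $\eta a/2>M'(\Lambda)$.
\end{proof}

\subsection{Proof of the main theorem}

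\begin{lemma}\label{lem:qi}
If $G'$ has branching Morse rays and $G$ is quasi-isometric to $G'$, then $G$ has branching Morse rays.
\end{lemma}

\begin{proof}
Let $f:G'\to G$ be a quasi-isometry with quasi-inverse $g$, and let $c_0'$ be the constant in Definition~\ref{def:rays} for $G'$. Given a vertex $u$ of $G$, let $(x_j')$ be the ray from $g(u)$. Set $x_0=u$ and $x_j=f(x'_j)$ for $j\ge1$. The steps of this sequence are bounded. Since degrees are bounded, the fibres of $f$ have bounded size, and (M1) follows.

For (M2), take a path with at most $\lambda a$ edges from $u$ to $B(x_a,c_0a)$. Apply $g$, and join consecutive images by shortest paths. The result is a path from $g(u)$ with at most $C\lambda a$ edges. It ends within distance $C(c_0a+1)$ of $x_a'$, which is at most $c_0'a$ if $c_0$ is small and $a$ is large. On the event in (M2) for $G'$, with parameters $C\lambda$ and $\eta'$, this path meets $B(x_j',\eta'a)$ for some $j$ with $c_0'a\le j<a$. The original path then meets $B(x_j,C(\eta'a+1))$. It suffices to take $\eta'=\eta/(2C)$ and $a$ large.
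\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:hyperbolic} and~\ref{prop:groups} and Lemma~\ref{lem:qi}, the graph $G$ has branching Morse rays. The upper bound is then Theorem~\ref{thm:rays}.

For the lower bound, the ray from $o$ satisfies $x_j\in B(o,C_0j)$, so (M1) implies that $|B(o,r)|\ge ce^{cr}$. Now apply Proposition~\ref{prop:lower} with the largest integer $r$ that it allows. If $\eps$ is too large for $r=1$ to be allowed, use the trivial bound $K_G(\eps)\ge1$.
\end{proof}

\appendix

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:lower}

The following bound holds on every graph. As in \cite{BDL,AFKLT}, the root is hidden by letting the diffusion first run along a path and then grow only from the far end.

\begin{proposition}\label{prop:lower}
There exists $C>0$, depending only on $\Delta$, such that for every $o\in V$, every integer $r\ge1$ and every $\eps\le e^{-Cr^2}$, we have $K_G(\eps)\ge|B(o,r)|/2$.
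\end{proposition}

\begin{proof}
Let $(S_t)$ be the process started from $o$, and write $B=B(o,r)$. By Lemma~\ref{lem:growth}(a), $B\subset S_{br}$ with probability at least $1-e^{-1}$. We may therefore fix $n$ so large that the event
\[
\cG=\{B\subset S_{br},\ |S_{br}|\le n\}
\]
has probability at least $1/2$.

Fix $v\in B$, and let $\Pi$ be the vertex set of a shortest path from $v$ to $o$. Since $|\partial D_i|\le\Delta i$,
\[
\prob_v\big(D_{|\Pi|}=\Pi\big)\ge(\Delta r)^{-r}\ge e^{-\Delta r^2}.
\]
We next couple the process started from $\Pi$ with $(S_t)$. To each pair consisting of a vertex of $\Pi$ and an incident edge, attach a rate-one Poisson clock, independently of $(S_t)$. Until one of these clocks rings, let the process from $\Pi$ equal $S_t\cup\Pi$. Its boundary edges leaving $S_t$ are driven by $(S_t)$, and those leaving $\Pi\setminus S_t$ are driven by the new clocks. This gives the correct transition rates.

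With probability at least $e^{-2\Delta br^2}$, independently of $(S_t)$, no new clock rings by time $br$. If in addition $\cG$ occurs, then the two processes agree at time $br$. We let them agree from then on, so that they have the same state of size $n$. Hence, with $C'=\Delta(1+2b)$, every algorithm $\cA$ satisfies
\[
\prob_v\big(v\notin\cA(D_n)\big)\ge e^{-C'r^2}\,\prob_o\big(\cG,\ v\notin\cA(D_n)\big).
\]
If $\cA$ has size $K\le|B|$ and error at most $\eps$, averaging over $v\in B$ gives $\eps\ge\frac12e^{-C'r^2}(1-K/|B|)$. The result follows with $C=C'+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{app:trees}

Trees are hyperbolic, so the first assertion is a case of Theorem~\ref{thm:main}. Suppose now that $G$ is an amenable tree. Call a vertex \emph{branching} if its removal leaves at least three infinite components.

If every vertex were within bounded distance of a branching vertex, then $G$ would be quasi-isometric to a tree of minimum degree at least three. This tree is obtained by taking the union of all bi-infinite self-avoiding paths and suppressing its vertices of degree two. Since nonamenability is a quasi-isometry invariant of bounded-degree graphs, this is impossible. So for every integer $s$ there is a vertex $u$ such that $B(u,s)$ contains no branching vertex.

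Let $U$ be the union of $B(u,s)$ and the finite components of its complement. Then $U$ is finite, and $\partial U$ has one or two edges. Indeed, the outer endpoints of three such edges would have a median in $B(u,s)$, and this median would be branching. Fix an integer $k$ with $2k\le s$, and let $v\in B(u,k)$. We claim that
\begin{equation}\label{eq:tv}
\limsup_{n\to\infty}\big\|\prob_v(D_n\in\cdot)-\prob_u(D_n\in\cdot)\big\|_{\mathrm{TV}}\le\frac k{\sqrt{s+1-2k}} .
\end{equation}

With probability tending to one we have $U\subset D_n$, and then $D_n$ is determined by the order in which the vertices outside $U$ are reached. If $\partial U$ has one edge, this order does not depend on the root in $U$, and the claim follows. Otherwise, let $z$ and $z'$ be the outer endpoints of the two edges. The order is then a fixed function of $X_v=T(v,z)-T(v,z')$ and of the weights of the edges with no endpoint in $U$, which are independent of $X_v$.

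Let $i$ and $j$ be the distances to $z$ and $z'$ from the projection of $v$ onto the path between them. Then $X_v$ is distributed as $\Gamma_i-\Gamma_j'$, a difference of independent Gamma variables with shapes $i$ and $j$. If $u$ and $v$ have the same projection, then $X_u$ and $X_v$ have the same law. If not, both projections lie in $B(u,k)$. In that case all four shapes are at least $s+1-k$, and each of the two shapes changes by at most $k$ when $v$ is replaced by $u$. The total variation distance between the laws of $\Gamma_i$ and $\Gamma_{i+1}$ is $\frac12\E|\Gamma_i/i-1|\le1/(2\sqrt i)$. This proves \eqref{eq:tv}.

Finally, let $\cA$ have size $K$ and error at most $\eps<1$. Since $|B(u,k)|\ge k+1$, the bound \eqref{eq:tv} gives, whenever the last factor below is positive,
\[
K\ge\liminf_{n\to\infty}\sum_{v\in B(u,k)}\prob_u\big(v\in\cA(D_n)\big)\ge(k+1)\Big(1-\eps-\frac k{\sqrt{s+1-2k}}\Big).
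\]
Letting $s\to\infty$ and then $k\to\infty$ shows that $K=\infty$. \qed

\end{document}
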